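\documentclass[a4paper,11pt]{article}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Absorb}{\textsc{Absorb}}

\title{Solving SAT with Reed--Solomon Constraints\\ using Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Reed--Solomon constraint is a system of parity equations which says that a list of words is the value table of a low-degree polynomial. We consider formulas on $N$ Boolean variables that consist of full-length Reed--Solomon constraints on words of $\Theta(\log N)$ bits, arbitrary clauses at each evaluation point, and $O(N/\log N)$ further clauses. We solve them in time $2^{O(N/\log N)}$. The recent subexponential SAT algorithms give at best $2^{O(N/\sqrt{\log N})}$ here. The same method solves list recovery, soft-decision decoding and Optimal Polynomial Intersection exactly in time $2^{O(n)}$ for Reed--Solomon codes of length $n=\Omega(q)$ over any field $\F_q$, where exhaustive search takes time $q^{\Theta(n)}$. It gives the same bound, independent of $q$, for Reed--Muller and Hermitian codes. We do not improve the bound for general 3-SAT.
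\end{abstract}

\section{Introduction}

Until recently, every known bound for 3-SAT had the form $b^n$, and the effort went into lowering $b$. The algorithm of Paturi, Pudl\'ak, Saks, and Zane~\cite{ppsz} achieves $b<1.308$ on uniquely satisfiable formulas. Hertli, Moser, and Scheder~\cite{hms} reached $1.32065$ for all formulas by exploiting the variables on which all solutions agree. Hertli~\cite{hertli} then closed the gap to the bound of~\cite{ppsz}, and Jiang and Cai~\cite{jc} obtained $1.30704$ this year.

In October 2026, two preprints~\cite{openai,anthropic} refuted the Exponential Time Hypothesis. They count the solutions of a 3-CNF formula of size $N$ in time $2^{O(N/\sqrt{\log N})}$. Dynamic programming along a fixed decomposition cannot do this, because a typical formula has no small balanced cut. The new algorithms write the count as a signed sum in which every term does have a small cut, and the cut changes from term to term.

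The main question is now whether the factor $\sqrt{\log N}$ can be increased. We fall short of answering it for general 3-SAT. We do increase the factor to $\log N$ for formulas whose long-range constraints come from algebraic codes. These formulas have no small cuts either: across every balanced cut, a Reed--Solomon code of constant rate has rank linear in its length.

\paragraph{Earlier bounds.}
Over a large alphabet, our problem is to find a codeword whose symbols lie in given lists, or more generally one that maximizes a sum of scores of its symbols. These tasks are known as list recovery and soft-decision decoding. For Reed--Solomon codes over prime fields with scores in $\{0,1\}$, the second is the Optimal Polynomial Intersection problem of Jordan et al.~\cite{dqi}. There are polynomial-time algorithms when the lists are short and the agreement is large~\cite{gs,kv}. For arbitrary lists and constant rate, exhaustive search and trellis decoding~\cite{wolf} take time $q^{\Theta(n)}$.

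Gaspers~\cite{gaspers} extends the new SAT algorithms to arbitrary constraints. If each constraint reads at most $B$ bits and these widths sum to $L$, his bound is $2^{O(L/\sqrt{\log(2+L/B)})}$. A direct encoding of list recovery has $L=\Omega(n\log q)$. For $q=\Theta(n)$ this gives at best $2^{O(n\sqrt{\log n})}$, and we know of no better earlier bound.

\subsection{Our Contribution}

Let $C\subseteq\F_q^n$ be a linear code and let $a\in\F_q^n$. The \emph{blocks} of $a$ are the maximal sets of coordinates on which $a$ is constant. Writing $*$ for the coordinatewise product, we call
\[
\dim(C+a*C)-\dim C
\]
the \emph{defect} of $C$ with respect to $a$. Our main result says that it is the defect, and not the number of equations, that governs the cost of a linear system.

\begin{theorem}\label{thm-main}
Suppose we are given a linear code $C\subseteq\F_q^n$ and a vector $a\in\F_q^n$ whose blocks $B_1,\dots,B_K$ have size at most $s$. Suppose the defect is at most $c$, where $c\geq1$. Let $R$ be a commutative $\F_q$-algebra and let $f_i:\F_q^{B_i}\to R$ be arbitrary functions. Then
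\[
\sum_{x\in C}\ \prod_{i=1}^K f_i(x|_{B_i})
\]
can be computed deterministically with $q^s\cdot2^{O(\sqrt{cqn})}$ operations.
\end{theorem}

Codes built from polynomials have small defect, for the following reason. Here $a^k$ is the coordinatewise power.

\begin{observation}\label{obs-defect}
If $C$ is spanned by vectors $a^k*g_j$ with $1\leq j\leq c$ and $0\leq k<d_j$, then its defect is at most $c$.
\end{observation}
\begin{proof}
The space $C+a*C$ is contained in the span of $C$ and the $c$ vectors $a^{d_j}*g_j$.
\end{proof}

We first state the consequence for satisfiability. Let $q=2^\ell$, and identify $\F_q$ with the words of $\ell$ bits by fixing a basis. Arrange $N=tq\ell$ Boolean variables in an array of words with $t$ columns and one row for each element of $\F_q$. A \emph{Reed--Solomon constraint} on column $j$ demands that this column be the value table of a polynomial of degree less than $d_j$. This is a system of $(q-d_j)\ell$ parity equations. A clause is \emph{local} if all its variables lie in one row.

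\begin{theorem}\label{thm-sat}
Let $F$ be a CNF formula on such an array, with any number of local clauses and $m$ other clauses, and let every column carry a Reed--Solomon constraint. A randomized algorithm finds an assignment satisfying $F$ and the constraints, if there is one, in time $2^{m+O(N/\ell)}\poly(|F|)$. For $t\leq q^{O(1)}$ and $m=O(N/\log N)$, this is $2^{O(N/\log N)}\poly(|F|)$.
\end{theorem}

In \emph{soft-decision decoding} we are given a score in $\{0,\dots,W\}$ for every coordinate and every symbol, and we must find a codeword of maximum total score. List recovery and Optimal Polynomial Intersection are covered by $W=1$.

\begin{theorem}\label{thm-rs}
For Reed--Solomon codes of length $n$ over $\F_q$, with any dimension and any evaluation points, soft-decision decoding can be done in randomized time $2^{O(\sqrt{qn})}\poly(W)$.
\end{theorem}

The exponential factor is $2^{O(n)}$ for $q=O(n)$, and it is $q^{o(n)}$ whenever $q=o(n\log^2n)$.

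\begin{theorem}\label{thm-rm}
For Reed--Muller codes and Hermitian codes of length $n$ over $\F_q$, soft-decision decoding can be done in randomized time $2^{O(n)}\poly(W)$. The constant in the exponent does not depend on $q$, the degree, or the number of variables.
\end{theorem}

\paragraph{Method and sources.}
In systematic form, a code of small defect has a Cauchy-like generator matrix. The defect is its displacement rank in the sense introduced by Kailath, Kung, and Morf~\cite{kkm}; for Reed--Solomon codes see Roth and Seroussi~\cite{rs}. Our sum is therefore a rational function of the entries of $a$, and we evaluate it by partial fractions, absorbing one block at a time.

The recursion is modeled on the way correlation functions are computed from their poles in conformal field theory~\cite{bpz,fz}. We organize it as a dynamic program over subsets~\cite{bellman,hk}, and we bound the number of its states by the standard estimate for integer partitions. As in~\cite{openai,anthropic}, different terms use different cuts, and~\cite{openai} also expands into weighted modes (see the account in~\cite{dl}). Our contribution is the use of this recursion as an algorithm for constraint satisfaction, and the resulting bounds. The proofs use nothing from these papers.

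\subsection{Notation}

We write $[K]=\{1,\dots,K\}$, and $\log$ is the binary logarithm. For a monomial $M$, the coefficient of $M$ in $g$ is $[M]\,g$. The indicator of a statement $A$ is $\mathbf 1[A]$. If $P$ is a family of indeterminates and $\mu$ is a finitely supported family of exponents, then $P^\mu$ is the corresponding monomial. We use the same notation when values are substituted for $P$.

A code is given by a basis, and the functions $f_i$ are given as tables. An \emph{operation} is an arithmetic operation in $\F_q$, an addition or multiplication in $R$, or a bookkeeping step. Randomized algorithms succeed with probability at least $2/3$.

\section{Proof of the Main Theorems}

We first define the sums that our algorithm evaluates and state its running time as Lemma~\ref{lem-cauchy}. We then derive the four theorems from that lemma. The lemma is proved in Section~\ref{sec-lemma}.

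\paragraph{Cauchy sums.}
Let $\F$ be a field, $R$ a commutative $\F$-algebra, and $c\geq1$. There are $K$ \emph{nodes}, placed at distinct points $\alpha_1,\dots,\alpha_K\in\F$. Node $i$ has a finite set $X_i$ of choices. Every choice $x\in X_i$ comes with a vector $w_i(x)\in\F^c$ and a polynomial $\varphi_{i,x}$ over $R$ in $c$ variables, of total degree at most $h_i$. The \emph{Cauchy sum} of these data is
\begin{equation}\label{eq-cauchy}
Z=\sum_{x\in X_1\times\dots\times X_K}\ \prod_{i=1}^K
\varphi_{i,x_i}\Bigl(\sum_{l\neq i}\frac{w_l(x_l)}{\alpha_i-\alpha_l}\Bigr).
\end{equation}
We put $\Delta:=h_1+\dots+h_K$ and assume $\Delta\geq1$.

\begin{lemma}\label{lem-cauchy}
The Cauchy sum can be computed with $\bigl(2^KK^2+\sum_i|X_i|\bigr)\cdot2^{O(\sqrt{c\Delta})}$ operations.
\end{lemma}

The square root is what matters. Over $\F_q$, an arbitrary constraint on a symbol costs degree $q-1$, so $q$ symbols cost a total degree below $q^2$. For $c=1$ the exponent is then $O(q)$, which is a constant per symbol.

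\paragraph{From codes to Cauchy sums.}
The nodes will be the blocks, and the choices will be the values of the information symbols.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Gaussian elimination, find a partition $[n]=I\cup J$ and a matrix $M\in\F_q^{I\times J}$ such that
\[
C=\Bigl\{x\ :\ x_v=\sum_{u\in I}x_uM_{uv}\text{ for all }v\in J\Bigr\}.
\]
For $u\in I$, let $e_u$ be the codeword that is $1$ at $u$ and $0$ elsewhere on $I$. The vector $a*e_u-a_ue_u$ vanishes on $I$ and has the entry
\[
D_{uv}:=(a_v-a_u)M_{uv}
\]
at $v\in J$. These vectors span $C+a*C$ together with $C$, and no nonzero codeword vanishes on $I$. So the rank of $D$ equals the defect, and we can compute vectors $g_u,b_v\in\F_q^c$ with $D_{uv}=\langle g_u,b_v\rangle$. Thus
\begin{equation}\label{eq-entries}
M_{uv}=\frac{\langle g_u,b_v\rangle}{a_v-a_u}\qquad\text{whenever }a_u\neq a_v.
\end{equation}

Let $\alpha_i$ be the value of $a$ on $B_i$. Put $X_i:=\F_q^{I\cap B_i}$, so that codewords correspond bijectively to elements of $X_1\times\dots\times X_K$. For $x\in X_i$ and $v\in J\cap B_i$ define
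\[
w_i(x):=\sum_{u\in I\cap B_i}x_ug_u,\qquad
L_{v,x}(y):=\sum_{u\in I\cap B_i}x_uM_{uv}+\langle y,b_v\rangle .
\]
By~\eqref{eq-entries}, the symbol of a codeword at $v\in J\cap B_i$ is the value of this affine form at $y=\sum_{l\neq i}w_l/(\alpha_i-\alpha_l)$. Now let
\[
\varphi_{i,x}(y):=\sum_{\xi\in\F_q^{J\cap B_i}}f_i(x,\xi)
\prod_{v\in J\cap B_i}\Bigl(1-\bigl(L_{v,x}(y)-\xi_v\bigr)^{q-1}\Bigr).
\]
For $y\in\F_q^c$, the product is $1$ if $\xi_v=L_{v,x}(y)$ for all $v$, and $0$ otherwise. Hence~\eqref{eq-cauchy} is exactly the sum we want.

We may take $h_i=(q-1)|B_i|$, so $\Delta=(q-1)n$. A polynomial of degree at most $\Delta$ in $c$ variables has at most
\begin{equation}\label{eq-binomial}
\binom{\Delta+c}{c}=\sum_j\binom{\Delta}{j}\binom{c}{j}
\leq\sum_j\frac{(c\Delta)^j}{(j!)^2}\leq e^{2\sqrt{c\Delta}}
\end{equation}
monomials. So all $\varphi_{i,x}$ can be expanded with $q^s\cdot2^{O(\sqrt{cqn})}$ operations. Finally, $\sum_i|X_i|\leq nq^s$ and $K\leq\min\{q,n\}\leq\sqrt{qn}$. Lemma~\ref{lem-cauchy} gives the claimed bound, which also absorbs all factors polynomial in $n$.
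\end{proof}

\paragraph{Random weights.}
Theorem~\ref{thm-main} counts solutions only modulo the characteristic. We avoid cancellation by the usual polynomial identity test.

Keep the setting of Theorem~\ref{thm-main}. Suppose each block has a set $A_i\subseteq\F_q^{B_i}$ of allowed patterns and a score function $\gamma_i:A_i\to\{0,\dots,W\}$, where $W\geq1$. Suppose there are also $m$ \emph{clauses}, each a disjunction of tabulated conditions on single blocks. A codeword is \emph{feasible} if all its patterns are allowed and it satisfies every clause.

\begin{lemma}\label{lem-search}
A feasible codeword of maximum total score can be found, if there is one, in randomized time $2^mq^s\cdot2^{O(\sqrt{cqn})}\poly(m,W)$.
\end{lemma}
\begin{proof}
Let $E$ be the smallest extension field of $\F_q$ with $|E|\geq3n(nq+1)$. It has polynomial size and can be constructed by exhaustive search. Let $R:=E[Y]/(Y^{KW+1})$. Choose independent uniform elements $\rho_{i,\xi}\in E$, and put $f_i(\xi):=\rho_{i,\xi}Y^{\gamma_i(\xi)}$ for $\xi\in A_i$ and $f_i(\xi):=0$ otherwise. Consider
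\[
S:=\sum_{x\text{ feasible}}\ \prod_{i=1}^Kf_i(x|_{B_i}).
\]
For any set of clauses, the indicator that all of them are violated is a product of indicators on single blocks. By inclusion--exclusion, $S$ is thus a signed sum of $2^m$ sums of the kind computed by Theorem~\ref{thm-main}.

If no codeword is feasible, then $S=0$. Otherwise let $k$ be the maximum score. The degree of $S$ is at most $k$. Distinct codewords give distinct monomials in the $\rho_{i,\xi}$, so $[Y^k]\,S$ is a nonzero polynomial of degree $K$ in these values. By the Schwartz--Zippel lemma it vanishes with probability at most $K/|E|$. So one evaluation of $S$ reveals the maximum score, with error probability at most $n/|E|$.

To find a codeword, fix its coordinates one after another. For each coordinate try all $q$ symbols, restricting the sets $A_i$ accordingly, and keep one that preserves the maximum. This takes at most $nq+1$ evaluations with fresh random weights, so the total error probability is at most $1/3$.
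\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sat}]
Let $C$ be the direct sum of the $t$ Reed--Solomon codes, so $n=tq$. Let $a$ assign to each word the element of $\F_q$ that names its row. The blocks are the rows, and $s=t$. Observation~\ref{obs-defect}, with $g_j$ the indicator vector of column $j$, shows that we can take $c=t$. Let $A_i$ consist of the assignments to row $i$ that satisfy its local clauses, let all scores be zero, and apply Lemma~\ref{lem-search} with the $m$ other clauses. We have $\sqrt{cqn}=tq=N/\ell$ and $q^s=2^{t\ell}\leq2^{N/\ell}$. If $t\leq q^{O(1)}$, then $\ell=\Theta(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rs}]
Let $a$ be the vector of evaluation points. The code of dimension $d$ is spanned by $a^0,\dots,a^{d-1}$. So Lemma~\ref{lem-search} applies with $c=s=1$ and $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rm}]
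A Reed--Muller code consists of the value tables on $\F_q^r$ of the polynomials in $u_1,\dots,u_r$ of degree at most $d$. Its length is $n=q^r$. It is spanned by the functions $u_1^kg$ with $k\leq d-\deg g$, where $g$ ranges over the $n/q$ monomials in $u_2,\dots,u_r$ with individual degrees below $q$.

For a Hermitian code we have $q=r^2$. The coordinates are the $n=r^3$ points $(u_1,u_2)\in\F_q^2$ with $u_2^r+u_2=u_1^{r+1}$, and there are $r=n/q$ of them for each value of $u_1$. The code is spanned by the functions $u_1^ku_2^j$ with $0\leq j<r$ and $rk+(r+1)j\leq d$.

In both cases let $a$ be the value table of $u_1$. The blocks have size $s=n/q$, and by Observation~\ref{obs-defect} we can take $c=n/q$. Then $\sqrt{cqn}=n$ and $q^s\leq2^n$. The score of a block is at most $nW$, and Lemma~\ref{lem-search} finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem-cauchy}}\label{sec-lemma}

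\subsection{Probes}

The algorithm removes the nodes one by one. Their joint effect on the remaining nodes is represented by a single \emph{probe} at a variable point $z$. We expand in partial fractions with respect to $z$. Each term of this expansion moves the probe onto one of the remaining nodes, which it absorbs. The point of the proof is that the description of the probe grows only slowly.

For $U\subseteq[K]$ let $X_U:=\prod_{i\in U}X_i$. When $x\in X_U$ is fixed, we abbreviate $w_i(x_i)$ to $w_i$ and $\varphi_{i,x_i}$ to $\varphi_i$. For every $j\geq0$, let $P_j$ and $T_j$ be vectors of $c$ indeterminates each. Put
\begin{align*}
\Phi_U(P;z)&:=\prod_{i\in U}\varphi_i\Bigl(\sum_{l\in U\setminus\{i\}}\frac{w_l}{\alpha_i-\alpha_l}
+\sum_{j\geq0}\frac{P_j}{(\alpha_i-z)^{j+1}}\Bigr),\\
t^U_j(z)&:=\sum_{l\in U}\frac{w_l}{(z-\alpha_l)^{j+1}}\qquad(j\geq0).
\end{align*}
One may think of $P_j$ as what the probe sends to the nodes, and of $t^U_j(z)$ as what it receives from them. We only use coefficients of $\Phi_U$, and each of them involves finitely many of the $P_j$.

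\begin{definition}
A \emph{state} is a monomial $\sigma=P^\mu T^\nu$. Its \emph{weight} $\wt(\sigma)$ is its degree when the entries of $P_j$ count $j$ and the entries of $T_j$ count $j+1$. Its \emph{value} on $U$ is
\[
G_U(\sigma;z):=\sum_{x\in X_U}\bigl([P^\mu]\,\Phi_U(P;z)\bigr)\cdot t^U(z)^\nu .
\]
\end{definition}

The value is an $R$-linear combination of rational functions in $\F(z)$ whose poles lie among the $\alpha_i$ with $i\in U$. In particular it can be evaluated at $\alpha_l$ for $l\notin U$.

\begin{observation}\label{obs-values}
The values have the following properties.
\begin{enumerate}
\item $G_U(1;z)$ is a constant $Z_U$, and $Z_{[K]}=Z$. Also $G_\emptyset(\sigma;z)=\mathbf 1[\sigma=1]$.
\item If $P^\mu$ has total degree more than $\Delta$, then $G_U(P^\mu T^\nu;z)=0$.
\item If $\sigma\neq1$, then
\[
G_U(\sigma;z)=\sum_{i\in U}\ \sum_{r\geq1}\frac{[\eps^{-r}]\,G_U(\sigma;\alpha_i+\eps)}{(z-\alpha_i)^r}.
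\]
\end{enumerate}
\end{observation}
\begin{proof}
Points 1 and 2 follow from the definition. If $\sigma\neq1$, then $G_U(\sigma;z)$ is an $R$-linear combination of nonempty products of factors $1/(z-\alpha_i)$ with $i\in U$. Such a product vanishes at infinity, so over any field it is the sum of its principal parts.
\end{proof}

\subsection{Absorbing a Node}

We now express the principal part at $\alpha_i$ through values on $U\setminus\{i\}$. For $x\in X_i$ define the vectors
\begin{align*}
\tilde y&:=T_0+\sum_{j\geq0}(-\eps)^{-j-1}P_j,\\
\tilde P_k&:=\mathbf 1[k=0]\,w_i(x)+\sum_{j=0}^k\binom kj\eps^{k-j}P_j,\\
\tilde T_j&:=\eps^{-j-1}w_i(x)+\sum_{k\geq j}\binom kj(-\eps)^{k-j}T_k .
\end{align*}
For states $\sigma=P^\mu T^\nu$ and $\sigma'=P^{\mu'}T^{\nu'}$ and an integer $r\geq0$, put
\begin{equation}\label{eq-theta}
\theta_{i,r}(\sigma,\sigma'):=[P^\mu T^{\nu'}\eps^{-r}]
\sum_{x\in X_i}\varphi_{i,x}(\tilde y)\cdot\tilde T^{\nu}\cdot\tilde P^{\mu'}\ \in R .
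\end{equation}
To extract this coefficient we may set $P_j=0$ for all $j>j_0$, where $j_0$ is large enough that $P^\mu$ only involves $P_0,\dots,P_{j_0}$. All expressions are then Laurent series in $\eps$ with polynomial coefficients. Note that $\theta_{i,r}$ depends only on the data of node $i$.

\begin{lemma}\label{lem-absorb}
Let $i\in U$ and $r\geq0$, and let $\sigma$ be a state. Then
\begin{equation}\label{eq-absorb}
[\eps^{-r}]\,G_U(\sigma;\alpha_i+\eps)=\sum_{\sigma'}\theta_{i,r}(\sigma,\sigma')\,G_{U\setminus\{i\}}(\sigma';\alpha_i).
\end{equation}
Moreover, $\theta_{i,r}(\sigma,\sigma')=0$ unless
\begin{equation}\label{eq-weight}
\wt(\sigma')\leq\wt(\sigma)+h_i-r .
\end{equation}
\end{lemma}

By~\eqref{eq-weight} and point 2 of Observation~\ref{obs-values}, the sum in~\eqref{eq-absorb} has finitely many nonzero terms.

\begin{proof}
Let $U':=U\setminus\{i\}$ and $z=\alpha_i+\eps$. Fix $x\in X_U$, and set $P_j=0$ for $j>j_0$ as above. We use the identity
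\begin{equation}\label{eq-taylor}
\frac1{(b-\eps)^{j+1}}=\sum_{k\geq j}\binom kj\frac{\eps^{k-j}}{b^{k+1}}\qquad(b\neq0),
\end{equation}
which holds in every characteristic. There are three kinds of factors to rewrite.

First, the argument of $\varphi_i$ in $\Phi_U(P;z)$ is
\[
t_0^{U'}(\alpha_i)+\sum_j(-\eps)^{-j-1}P_j .
\]
This is $\tilde y$ evaluated at $T=t^{U'}(\alpha_i)$.

Second, let $l\in U'$. Node $i$ and the probe together contribute
\[
\frac{w_i}{\alpha_l-\alpha_i}+\sum_j\frac{P_j}{(\alpha_l-\alpha_i-\eps)^{j+1}}
=\sum_{k\geq0}\frac{\tilde P_k}{(\alpha_l-\alpha_i)^{k+1}}
\]
to the argument of $\varphi_l$, by~\eqref{eq-taylor}. So the factors of $\Phi_U(P;z)$ with $l\in U'$ multiply to
\[
\Phi_{U'}(\tilde P;\alpha_i)=\sum_{\mu'}\bigl([P^{\mu'}]\,\Phi_{U'}(P;\alpha_i)\bigr)\,\tilde P^{\mu'} .
\]
This sum is a well-defined power series in $\eps$. Indeed, only monomials of total degree at most $\Delta$ occur, and $\tilde P_k$ is divisible by $\eps^{k-j_0}$ for $k>j_0$.

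Third, by~\eqref{eq-taylor} with $-\eps$ in place of $\eps$,
\[
t^U_j(z)=\eps^{-j-1}w_i+\sum_{k\geq j}\binom kj(-\eps)^{k-j}\,t^{U'}_k(\alpha_i).
\]
This is $\tilde T_j$ evaluated at $T=t^{U'}(\alpha_i)$.

Putting the three together,
\[
\Phi_U(P;z)\,t^U(z)^\nu=\sum_{\mu'}\bigl([P^{\mu'}]\,\Phi_{U'}(P;\alpha_i)\bigr)\cdot
\Bigl(\varphi_i(\tilde y)\,\tilde T^\nu\tilde P^{\mu'}\Bigr)\Big|_{T=t^{U'}(\alpha_i)} .
\]
Take the coefficient of $P^\mu\eps^{-r}$, and expand the last bracket in monomials $T^{\nu'}$ before substituting. The coefficient of $T^{\nu'}$ depends only on $x_i$, and its sum over $x_i$ is $\theta_{i,r}(\sigma,\sigma')$. It is multiplied by $\bigl([P^{\mu'}]\,\Phi_{U'}(P;\alpha_i)\bigr)\,t^{U'}(\alpha_i)^{\nu'}$. This factor depends only on the choices in $U'$, and its sum over them is $G_{U'}(\sigma';\alpha_i)$. This proves~\eqref{eq-absorb}.

For~\eqref{eq-weight}, give $\eps$ degree $1$, the entries of $P_j$ degree $j$, and the entries of $T_j$ degree $-(j+1)$. Then $\tilde y$, $\tilde P_k$ and $\tilde T_j$ are homogeneous of degrees $-1$, $k$ and $-(j+1)$, respectively. So every term of the sum in~\eqref{eq-theta} has degree
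\[
-e-\wt(T^\nu)+\wt(P^{\mu'})\qquad\text{for some }0\leq e\leq h_i .
\]
The monomial that we extract has degree $\wt(P^\mu)-\wt(T^{\nu'})-r$. If its coefficient is nonzero, the two degrees agree for some such $e$. This says that $\wt(\sigma')=\wt(\sigma)+e-r$.
\end{proof}

\subsection{The Algorithm}

Let $\cS$ be the set of states that have weight at most $\Delta$ and degree at most $\Delta$ in the entries of $P_0$. For $U\subseteq[K]$ let
\[
\cS_U:=\Bigl\{\sigma\in\cS\ :\ \wt(\sigma)\leq\sum_{i\notin U}h_i\Bigr\}.
\]
The algorithm $\Absorb$ fills a table with entries $g[U,l,\sigma]$ for $l\notin U$ and $\sigma\in\cS_U$.

\begin{algorithm}[t]
\caption{$\Absorb($nodes $1,\dots,K)$}
\begin{algorithmic}
\STATE Compute $\theta_{i,r}(\sigma,\sigma')$ for all $i\in[K]$, $0\leq r\leq\Delta$ and $\sigma,\sigma'\in\cS$
\STATE $g[\emptyset,l,\sigma]\leftarrow\mathbf 1[\sigma=1]$ for all $l\in[K]$ and $\sigma\in\cS$
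\FORALL{nonempty $U\subseteq[K]$, in order of increasing size}
  \STATE $k\leftarrow\min U$
  \STATE $Z_U\leftarrow\sum_{\sigma'\in\cS_{U\setminus\{k\}}}\theta_{k,0}(1,\sigma')\,g[U\setminus\{k\},k,\sigma']$
  \FORALL{$l\in[K]\setminus U$}
    \STATE $g[U,l,1]\leftarrow Z_U$
    \FORALL{$\sigma\in\cS_U\setminus\{1\}$}
      \STATE $\displaystyle g[U,l,\sigma]\leftarrow\sum_{i\in U}\ \sum_{r=1}^{\Delta}\ \sum_{\sigma'\in\cS_{U\setminus\{i\}}}
      \frac{\theta_{i,r}(\sigma,\sigma')}{(\alpha_l-\alpha_i)^r}\,g[U\setminus\{i\},i,\sigma']$
    \ENDFOR
  \ENDFOR
\ENDFOR
\RETURN $Z_{[K]}$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
We show by induction on $|U|$ that $Z_U$ is computed correctly and that $g[U,l,\sigma]=G_U(\sigma;\alpha_l)$. The case $U=\emptyset$ is point 1 of Observation~\ref{obs-values}.

Let $\sigma\in\cS_U$ and $i\in U$. By~\eqref{eq-weight}, a nonzero term of~\eqref{eq-absorb} satisfies
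\[
\wt(\sigma')+r\ \leq\ h_i+\sum_{j\notin U}h_j\ \leq\ \Delta .
\]
By point 2 of Observation~\ref{obs-values}, its state $\sigma'$ also has degree at most $\Delta$ in $P_0$. Hence only $r\leq\Delta$ and $\sigma'\in\cS_{U\setminus\{i\}}$ contribute. Since $G_U(1;z)$ is constant, the formula for $Z_U$ is~\eqref{eq-absorb} with $\sigma=1$ and $r=0$. The formula for $\sigma\neq1$ is point 3 of Observation~\ref{obs-values} at $z=\alpha_l$, with~\eqref{eq-absorb} substituted for the numerators. So $\Absorb$ returns $Z_{[K]}=Z$.

\paragraph{The number of states.}
We claim that
\begin{equation}\label{eq-states}
|\cS|\leq e^{6\sqrt{c\Delta}} .
\end{equation}
By~\eqref{eq-binomial}, there are at most $e^{2\sqrt{c\Delta}}$ possibilities for the part of a state in $P_0$. The other indeterminates have positive weight, and exactly $2c$ of them have weight $j$ for each $j\geq1$. For every $\beta>0$, the number of monomials of weight at most $\Delta$ in these indeterminates is therefore at most
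\[
e^{\beta\Delta}\prod_{j\geq1}\bigl(1-e^{-\beta j}\bigr)^{-2c}.
\]
Furthermore,
\[
-\sum_{j\geq1}\ln\bigl(1-e^{-\beta j}\bigr)=\sum_{k\geq1}\frac1{k\,(e^{\beta k}-1)}\leq\frac{\pi^2}{6\beta}.
\]
The choice $\beta=\pi\sqrt{c/(3\Delta)}$ bounds the number of these monomials by $e^{2\pi\sqrt{c\Delta/3}}$. As $2+2\pi/\sqrt3<6$, this proves~\eqref{eq-states}.

\paragraph{Running time.}
Note that $|\cS|\geq\binom{\Delta+c}{c}>\max\{c,\Delta\}$. Once the coefficients $\theta$ are known, filling the table takes $2^KK^2|\cS|^{O(1)}$ operations.

To compute~\eqref{eq-theta}, we keep only the monomials in $P$ and $T$ whose $P$-part and $T$-part both lie in $\cS$. There are at most $|\cS|^2$ of them. They are closed under taking divisors, so discarding all other monomials after each multiplication does not change the coefficient we need. After this truncation, the entries of $\tilde y$, $\tilde P_k$ and $\tilde T_j$ that occur in~\eqref{eq-theta} involve only powers of $\eps$ with exponents between $-\Delta-1$ and $\Delta$.

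Each $\varphi_{i,x}$ has at most $|\cS|$ monomials. For each of them we multiply at most $4\Delta$ entries: at most $\Delta$ from $\tilde y$, at most $\Delta$ from $\tilde T$, and at most $2\Delta$ from $\tilde P$. All intermediate results thus have $O(\Delta^2|\cS|^2)$ terms. So the coefficients for node $i$ cost $|X_i|\cdot|\cS|^{O(1)}$ operations. Together with~\eqref{eq-states}, this proves Lemma~\ref{lem-cauchy}.\qed

\section{Conclusion}

For full-length Reed--Solomon, Reed--Muller and Hermitian codes, searching under arbitrary local constraints costs only a constant factor per symbol, however large the alphabet is. For words of $\Theta(\log N)$ bits this divides the exponent by $\log N$, where the general algorithms divide it by $\sqrt{\log N}$.

The obvious way to apply Theorem~\ref{thm-main} to general 3-SAT fails. Suppose we group the clauses into blocks and join the copies of each variable by equations $x_u=x_v$ on disjoint pairs of coordinates. Then every equation between two different blocks adds one to the defect, so an expanding formula has linear defect. A nonlinear encoding might do better. Can every 3-CNF formula of size $n$ be reduced in polynomial time to an instance of Theorem~\ref{thm-sat} with $\ell=\Theta(\log n)$, $N=o(n\sqrt{\log n})$ and $m=o(n/\sqrt{\log n})$? Such a reduction would improve the best known bound for 3-SAT.

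\end{document}
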